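\documentclass[11pt]{article}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A short proof of the rigidity criterion for affine actions on homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Lambda$ be a lattice in a real Lie group $G$ with Lie algebra $\g$. Bouljihad proved that a countable group $\Gamma$ of affine transformations of $G/\Lambda$ acts rigidly, in Popa's sense, exactly when it preserves no probability measure on $\PP(\g)$, or equivalently when $(\g^*\rtimes\Gamma,\g^*)$ has the relative property (T). We give a short proof of both equivalences. It uses neither algebraic groups, nor Furstenberg's lemma, nor the theory of amenable groups. They are replaced by one explicit formula: an invariant measure on $\PP(\g)$ is multiplied by the measure $\mathrm{d}t/|t|$ along each line.
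\end{abstract}

\section{Introduction}

The relative property (T) goes back to Kazhdan \cite{Kaz} and Margulis \cite{Mar}. A pair $(H,A)$, made of a locally compact group and a closed subgroup, has this property if every unitary representation of $H$ with almost invariant vectors has a non-zero $A$-fixed vector. For semi-direct products with a vector space, it can be read off a projective action.

\begin{thm}[\cite{Bur}, Proposition 7; \cite{Cor}, Proposition 3.1.9]\label{linear}
Let a countable group $\Gamma$ act linearly on a finite-dimensional real vector space $V$. Then $(V^*\rtimes\Gamma,V^*)$ has the relative property (T) exactly when $\Gamma$ preserves no probability measure on $\PP(V)$.
\end{thm}

Burger proved that the condition is sufficient. Its necessity is due to Cornulier, whose proof rests on Furstenberg's lemma \cite{Fur}.

Popa \cite{Pop} carried the relative property (T) over to von Neumann algebras. A probability measure preserving action $\Gamma\curvearrowright(X,\mu)$ is \emph{rigid}, or has \emph{the property (T) relative to the space}, when the inclusion $L^\infty(X)\subset L^\infty(X)\rtimes\Gamma$ has Popa's property. Proposition \ref{criterion} restates this in terms of measures on $X\times X$. For translations of homogeneous spaces, Ioana and Shalom obtained the following.

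\begin{thm}[\cite{IS}, part of Theorem D]\label{algebraic}
Let $\Lambda$ be a lattice in a real algebraic group $G$. Let $\Gamma\subset G$ be a countable subgroup whose Zariski closure has neither a proper normal cocompact algebraic subgroup nor a non-trivial homomorphism to $\R^*$. Then $\Gamma\curvearrowright G/\Lambda$ is rigid for the $G$-invariant probability measure exactly when $\Gamma$ has finite centralizer in $G$.
\end{thm}

Bouljihad then found a criterion valid for all Lie groups and all affine actions. Its setting is the following. Let $G$ be a real Lie group (second countable, not necessarily connected) with Lie algebra $\g$, and let $\Lambda$ be a lattice in $G$. Write $\mathrm{Aut}_\Lambda(G)$ for the group of continuous automorphisms of $G$ mapping $\Lambda$ onto itself, and put $\mathrm{Aff}_\Lambda(G)=G\rtimes\mathrm{Aut}_\Lambda(G)$. An element $\gamma=(g,\sigma)$ of this group acts on $G/\Lambda$ and on $\g$ by
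\[
\gamma(h\Lambda)=g\sigma(h)\Lambda,\qquad \gamma v=\mathrm{Ad}(g)\,\mathrm{d}\sigma_e(v).
\]
The first action preserves the $G$-invariant probability measure $\mu$ on $G/\Lambda$. The second induces actions on $\PP(\g)$ and on $\g^*$.

\begin{thm}[\cite{Bou1}, Theorem 1.3]\label{main}
For every countable subgroup $\Gamma$ of $\mathrm{Aff}_\Lambda(G)$, viewed as a discrete group, the following are equivalent:
\begin{enumerate}[(i)]
\item the action $\Gamma\curvearrowright(G/\Lambda,\mu)$ is rigid;
\item $\Gamma$ preserves no probability measure on $\PP(\g)$;
\item $(\g^*\rtimes\Gamma,\g^*)$ has the relative property (T).
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of this theorem. We know of two earlier proofs of (i)$\Leftrightarrow$(ii). They share the argument for (ii)$\Rightarrow$(i), which moves the action to a Borel fundamental domain and controls the resulting cocycle. The long half is (i)$\Rightarrow$(ii). In \cite{Bou1}, one passes to a Zariski closure and uses a theorem of Shalom \cite[Theorem 3.11]{Sha} to find a vector fixed by a normal subgroup with amenable quotient. One then averages against Reiter functions on the quotient, and extracts a diagonal sequence from a two-parameter family of measures. The later proof \cite[Section 3.2]{Bou2}, which also covers $p$-adic groups, iterates Furstenberg's lemma. There the averaging and the extraction take place in a separate proposition on co-amenable subgroups. The equivalence (ii)$\Leftrightarrow$(iii) is obtained in \cite{Bou1} by quoting Theorem \ref{linear}.

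These arguments use an invariant measure on $\PP(\g)$ to uncover the structure of the image of $\Gamma$ in $\mathrm{GL}(\g)$. We observe that no such structure is needed. Each line of $\g$ carries the canonical measure $\mathrm{d}t/|t|$, so the invariant measure lifts to $\g\setminus\{0\}$. For the lift, the shell $e^{-2n}\le|v|\le e^{-n}$ has mass $n$, and a given element of $\Gamma$ changes it by a set of bounded mass. These shells contradict both (i) and (iii) directly. For (ii)$\Rightarrow$(i) we stay on the manifold $G/\Lambda$, so the fundamental domain and the cocycle disappear. Theorems \ref{linear} and \ref{algebraic} are not used. Apart from textbook facts, we quote only Proposition \ref{criterion}, which also serves as the definition of rigidity in both earlier proofs.

The rest of the argument follows known ideas. Taking the logarithm of the displacement between two nearby points, and testing rigidity on graphs of small translations, come from \cite{IS}. Averages of such graphs appear in \cite{Bou1}. The proof of (ii)$\Rightarrow$(iii) is Burger's. For the passage between measures and representations, in both directions, see Cornulier and Tessera \cite{CT}. Their main theorem, combined with Theorem \ref{linear}, already yields almost invariant measures concentrating at $0$. What we add is the direct construction of such measures, which is an instance of the classical F{\o}lner argument for skew products with fibre $\R$.

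In Section 2 we prove two lemmas and recall the reformulation of rigidity. Theorem \ref{main} is proved in Section 3.

\section{Two preliminary lemmas}

We keep the notation of Theorem \ref{main} and fix a Euclidean norm $|\cdot|$ on $\g$. Set $X=G/\Lambda$ and let $\Delta$ be the diagonal of $X\times X$. The group $\Gamma$ acts diagonally on products. All measures are Borel. For a signed measure $m$, we write $\|m\|=\sup_{|f|\le1}|\int f\dd m|$ for the total variation norm, which does not increase under push-forward. A sequence $(m_n)$ of finite measures on a $\Gamma$-space is \emph{almost invariant} if $\|\gamma_*m_n-m_n\|\to0$ for every $\gamma\in\Gamma$.

The first lemma concerns only the linear action. Part (b) is the key step of the paper.

\begin{lem}\label{shell}
For $n\ge1$, let $F_n=\{v\in\g : e^{-2n}\le|v|\le e^{-n}\}$.
\begin{enumerate}[(a)]
\item If $\g$ carries an almost invariant sequence of probability measures $m_n$ with $m_n(\{0\})\not\to1$, then $\Gamma$ preserves a probability measure on $\PP(\g)$.
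\item If $\Gamma$ preserves a probability measure $\zeta$ on $\PP(\g)$, then it preserves a $\sigma$-finite measure $m$ on $\g\setminus\{0\}$ such that $m(F_n)=n$ for all $n$, and $\sup_n m(\gamma F_n\,\triangle\,F_n)<\infty$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Restrict $m_n$ to $\g\setminus\{0\}$ and push it forward to $\PP(\g)$. This gives an almost invariant sequence with total masses $1-m_n(\{0\})\not\to0$. As $\PP(\g)$ is compact, a subsequence converges weak-$*$ to a non-zero finite measure. The limit is invariant, and we normalize it.

(b) For a Borel function $f\ge0$ on $\g\setminus\{0\}$, put
\[
\int f\dd m=\frac12\int_{\PP(\g)}\left(\int_{\R^*}f(tv)\,\frac{\mathrm{d}t}{|t|}\right)\mathrm{d}\zeta([v]).
\]
The inner integral depends only on the line $[v]$, since $\mathrm{d}t/|t|$ is invariant under scaling. Replacing $f$ by $f\circ\gamma$ amounts to evaluating this inner integral at $[\gamma v]$. As $\zeta$ is invariant, so is $m$.

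Taking $|v|=1$ in the formula, we get $m(\{w: r\le\log|w|\le s\})=s-r$ for all $r\le s$. So $m$ is $\sigma$-finite and $m(F_n)=n$. Given $\gamma$, choose $c$ such that $\log|w|$ and $\log|\gamma^{-1}w|$ differ by at most $c$ for all $w\ne0$. If $w\in\gamma F_n\,\triangle\,F_n$, then exactly one of these two numbers lies in $[-2n,-n]$, so $\log|w|$ is within $c$ of $-2n$ or of $-n$. Hence $m(\gamma F_n\,\triangle\,F_n)\le4c$.
\end{proof}

We pass between $\g$ and $X\times X$ by means of the smooth map
\[
\Phi:X\times\g\to X\times X,\qquad \Phi(x,v)=(x,\exp(v)x).
\]
It is $\Gamma$-equivariant. Indeed, for $\gamma=(g,\sigma)$ and $x=h\Lambda$,
\[
\gamma(\exp(v)x)=g\sigma(\exp v)g^{-1}\cdot g\sigma(h)\Lambda=\exp(\gamma v)\,\gamma x .
\]
The second lemma is an easy case of the tubular neighborhood theorem.

\begin{lem}\label{tube}
There is an open set $\Omega\subset X\times\g$, containing $X\times\{0\}$, which $\Phi$ maps homeomorphically onto an open subset of $X\times X$.
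\end{lem}

\begin{proof}
Let $x\in X$. Since $\Lambda$ is discrete, the map $v\mapsto\exp(v)x$ has invertible differential at $0$, and therefore so does $\Phi$ at $(x,0)$. By the inverse function theorem, $\Phi$ is injective and open on a product $O_x\times B_x$, where $O_x$ is an open neighborhood of $x$ and $B_x$ is an open ball centered at $0$. Let $\Omega$ be the union of these products. Then $\Phi$ is open on $\Omega$. Two points of $\Omega$ with the same image have the form $(y,v)\in O_x\times B_x$ and $(y,v')\in O_{x'}\times B_{x'}$. Both lie in the product with the larger ball, so they are equal.
\end{proof}

Finally, we recall Ioana's reformulation of rigidity \cite[Theorem 4.4]{Ioa}, in the version that assumes neither freeness nor ergodicity.

\begin{prop}[\cite{IS}, Proposition 1]\label{criterion}
A measure preserving action of a countable group $\Gamma$ on a standard probability space $(X,\mu)$ is rigid if and only if $\nu_n(\Delta)\to1$ for every sequence $(\nu_n)$ of probability measures on $X\times X$ such that:
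\begin{enumerate}
\item both marginals of each $\nu_n$ are equal to $\mu$;
\item $\int\varphi(x)\psi(y)\dd\nu_n(x,y)\to\int\varphi\psi\dd\mu$ whenever $\varphi,\psi$ are bounded Borel functions on $X$;
\item $(\nu_n)$ is almost invariant.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{main}}

We show that each of (iii) and (i) fails if and only if $\Gamma$ preserves a probability measure on $\PP(\g)$. In both cases, the direct implication comes from Lemma \ref{shell}(a) and the converse from Lemma \ref{shell}(b).

\subsection{Equivalence of (iii) and (ii)}

\noindent\textbf{Direct implication.} Suppose that (iii) fails. Then there is a unitary representation $\pi$ of $\g^*\rtimes\Gamma$ without non-zero $\g^*$-fixed vectors, and there are unit vectors $\xi_n$ with $\|\pi(\gamma)\xi_n-\xi_n\|\to0$ for all $\gamma\in\Gamma$. By the spectral theorem \cite[Theorem D.3.1]{BHV}, there is a unique projection-valued measure $E$ on $\g$ such that $\pi(a)=\int e^{ia(v)}\dd E(v)$ for all $a\in\g^*$. Uniqueness gives $\pi(\gamma)E(B)\pi(\gamma)^{-1}=E(\gamma B)$ for Borel sets $B$. Hence the probability measures $m_n=\langle E(\cdot)\xi_n,\xi_n\rangle$ satisfy
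\[
\gamma_*m_n=\langle E(\cdot)\pi(\gamma)\xi_n,\pi(\gamma)\xi_n\rangle,
\qquad\text{so}\qquad
\|\gamma_*m_n-m_n\|\le2\|\pi(\gamma)\xi_n-\xi_n\|\to0 .
\]
The range of $E(\{0\})$ consists of $\g^*$-fixed vectors, so $m_n(\{0\})=0$. By Lemma \ref{shell}(a), (ii) fails.

\medskip

\noindent\textbf{Converse implication.} Suppose that (ii) fails, and let $m$ be given by Lemma \ref{shell}(b). The formula
\[
(\pi(a,\gamma)\xi)(v)=e^{ia(v)}\xi(\gamma^{-1}v)
\]
defines a unitary representation of $\g^*\rtimes\Gamma$ on $L^2(\g\setminus\{0\},m)$, continuous by dominated convergence. The unit vectors $\xi_n=n^{-1/2}\mathbf 1_{F_n}$ are almost invariant, uniformly on compact sets, because
\[
\|\pi(a)\xi_n-\xi_n\|\le|a|e^{-n},\qquad
\|\pi(\gamma)\xi_n-\xi_n\|^2=\tfrac1n\,m(\gamma F_n\,\triangle\,F_n).
\]
Let $\xi$ be a $\g^*$-fixed vector and let $D\subset\g^*$ be countable and dense. For almost every $v$, we have $(e^{ia(v)}-1)\xi(v)=0$ for all $a\in D$. Since $v\ne0$, this forces $\xi(v)=0$. Thus (iii) fails.

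\subsection{Equivalence of (i) and (ii)}

\noindent\textbf{Direct implication.} Suppose that (i) fails. Take $(\nu_n)$ satisfying conditions 1--3 of Proposition \ref{criterion}, with $\nu_n(\Delta)\not\to1$.

Note first that $\nu_n(W)\to1$ for every open set $W\supset\Delta$. Indeed, $X$ is second countable, so it has a countable Borel partition $(A_j)$ with $A_j\times A_j\subset W$ for all $j$. By Fatou's lemma and condition 2,
\[
\liminf_n\nu_n(W)\ge\sum_j\lim_n\nu_n(A_j\times A_j)=\sum_j\mu(A_j)=1 .
\]

With $\Omega$ as in Lemma \ref{tube}, define a Borel map $\ell:X\times X\to\g$ by $\ell(\Phi(x,v))=v$ for $(x,v)\in\Omega$, and by $\ell=0$ outside $\Phi(\Omega)$. Put $m_n=\ell_*\nu_n$. For $\gamma\in\Gamma$, the set $W_\gamma=\Phi(\Omega\cap\gamma^{-1}\Omega)$ is open and contains $\Delta$. On this set $\gamma\circ\ell=\ell\circ\gamma$, by the equivariance of $\Phi$. Therefore
\begin{align*}
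\|\gamma_*m_n-m_n\|
&\le\|(\gamma\circ\ell)_*\nu_n-(\ell\circ\gamma)_*\nu_n\|+\|\ell_*(\gamma_*\nu_n-\nu_n)\|\\
&\le2\bigl(1-\nu_n(W_\gamma)\bigr)+\|\gamma_*\nu_n-\nu_n\|\longrightarrow0 .
\end{align*}
Within $\Phi(\Omega)$, the map $\ell$ vanishes exactly on $\Delta$. So $m_n(\{0\})-\nu_n(\Delta)=1-\nu_n(\Phi(\Omega))\to0$, and $m_n(\{0\})\not\to1$. By Lemma \ref{shell}(a), (ii) fails.

\medskip

\noindent\textbf{Converse implication.} Suppose that (ii) fails, and let $m$ be given by Lemma \ref{shell}(b). Consider the probability measures
\[
m_n=\tfrac1n\,m|_{F_n}\quad\text{on }\g,\qquad \nu_n=\Phi_*(\mu\otimes m_n)\quad\text{on }X\times X .
\]
Condition 1 of Proposition \ref{criterion} holds because every translation $x\mapsto\exp(v)x$ preserves $\mu$. The two integrals in condition 2 differ by at most
\[
\|\varphi\|_\infty\,\sup_{|v|\le e^{-n}}\int_X|\psi(\exp(v)x)-\psi(x)|\dd\mu(x),
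\]
which tends to $0$ by the continuity of translations in $L^1(X,\mu)$. Condition 3 holds because $\Phi$ is equivariant and $\mu$ and $m$ are invariant:
\[
\|\gamma_*\nu_n-\nu_n\|\le\|\gamma_*m_n-m_n\|=\tfrac1n\,m(\gamma F_n\,\triangle\,F_n)\longrightarrow0 .
\]
Finally,
\[
\nu_n(\Delta)=\int_X m_n\bigl(\{v\in F_n:\exp(v)x=x\}\bigr)\dd\mu(x).
\]
The stabilizer in $G$ of a given point $x$ is discrete, so $\exp(v)x\ne x$ for all sufficiently small $v\ne0$. The integrand at $x$ therefore vanishes for large $n$. By dominated convergence $\nu_n(\Delta)\to0$, and (i) fails. \qed

\begin{thebibliography}{BHV08}
\small

\bibitem[BHV08]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[Bou15]{Bou1} M.~Bouljihad, Rigidity for group actions on homogeneous spaces by affine transformations, arXiv:1502.04339 (2015).

\bibitem[Bou16]{Bou2} M.~Bouljihad, Existence of rigid actions for finitely-generated non-amenable linear groups, arXiv:1606.05911 (2016).

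\bibitem[Bur91]{Bur} M.~Burger, Kazhdan constants for $\mathrm{SL}(3,\mathbb Z)$, \emph{J. Reine Angew. Math.} 413 (1991), 36--67.

\bibitem[Cor06]{Cor} Y.~de Cornulier, Relative Kazhdan property, \emph{Ann. Sci. \'Ecole Norm. Sup.} 39 (2006), 301--333.

\bibitem[CT11]{CT} Y.~Cornulier and R.~Tessera, A characterization of relative Kazhdan property T for semidirect products with abelian groups, \emph{Ergodic Theory Dynam. Systems} 31 (2011), 793--805.

\bibitem[Fur76]{Fur} H.~Furstenberg, A note on Borel's density theorem, \emph{Proc. Amer. Math. Soc.} 55 (1976), 209--212.

\bibitem[Ioa10]{Ioa} A.~Ioana, Relative property (T) for the subequivalence relations induced by the action of $\mathrm{SL}_2(\mathbb Z)$ on $\mathbb T^2$, \emph{Adv. Math.} 224 (2010), 1589--1617.

\bibitem[IS13]{IS} A.~Ioana and Y.~Shalom, Rigidity for equivalence relations on homogeneous spaces, \emph{Groups Geom. Dyn.} 7 (2013), 403--417.

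\bibitem[Kaz67]{Kaz} D.~Kazhdan, Connection of the dual space of a group with the structure of its closed subgroups, \emph{Funct. Anal. Appl.} 1 (1967), 63--65.

\bibitem[Mar82]{Mar} G.~Margulis, Finitely-additive invariant measures on Euclidean spaces, \emph{Ergodic Theory Dynam. Systems} 2 (1982), 383--396.

\bibitem[Pop06]{Pop} S.~Popa, On a class of type $\mathrm{II}_1$ factors with Betti numbers invariants, \emph{Ann. of Math.} 163 (2006), 809--899.

\bibitem[Sha99]{Sha} Y.~Shalom, Invariant measures for algebraic actions, Zariski dense subgroups and Kazhdan's property (T), \emph{Trans. Amer. Math. Soc.} 351 (1999), 3387--3412.

\end{thebibliography}

\end{document}
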